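\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\PP{\mathbb P}
\def\a{\alpha}\def\e{\epsilon}\def\bs{\setminus}
\def\En{\mathcal E}\def\K{\mathcal K}\def\D{\mathcal D}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{rem}[equation]{Remark}
\begin{document}

\centerline{\Large\textbf{Minimal sets near a union of two planes:}}
\smallskip
\centerline{\Large\textbf{classification and exceptional angles}}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large\textbf{Abstract.}}
\bigskip

Let $P_\a\subset\R^4$ be a union of two transversal planes with characteristic angles $\a_1\le\a_2$. For $\a_1>\arccos\frac4{11}\approx68.7^\circ$ we find all the Almgren minimal sets asymptotic to $P_\a$. They are the translates of $P_\a$ and, exactly when $\a_1=\a_2$, complex hyperbolas. We deduce that a minimal set has a double point if its distance to $P_\a$ is at most a small multiple of $\a_2-\a_1$, a threshold of optimal order. This corrects and extends a theorem of Liang on almost orthogonal planes. For arbitrary angles, we show that double points persist for all $\a$ outside a closed set covered by countably many curves, and that there are exceptional pairs with $\a_1\ne\a_2$.

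\section{Introduction}

We consider 2-dimensional minimal sets in $\R^4$ that are close to a union of two transversal planes. The local question is whether such a set must have a singular point of the same kind as the cone. The global question, of Bernstein type, is whether a minimal set that approaches this cone at infinity is itself a cone.

\begin{defn}[Almgren minimal sets]
A deformation in an open set $U\subset\R^4$ is the last map $\varphi=\varphi_1$ of a continuous family $\varphi_t:U\to U$, $0\le t\le1$, such that $\varphi_0=id$, $\varphi_1$ is Lipschitz, and the points that move stay, with their images, in a compact subset of $U$. A relatively closed set $E\subset U$ with locally finite Hausdorff measure $H^2$ is minimal if
$$H^2(E\bs\varphi(E))\le H^2(\varphi(E)\bs E)$$
for every deformation $\varphi$. We always take $E$ reduced, that is, equal to the support of $H^2|_E$. When $U=\R^4$ we call $E$ entire.
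\end{defn}

Let $\mathcal A$ be the set of pairs $\a=(\a_1,\a_2)$ with $0<\a_1\le\a_2\le\frac\pi2$. Put $f_k=\cos\a_k\,e_k+\sin\a_k\,e_{k+2}$, where $(e_k)$ is the canonical basis, and let $P_\a$ be the union of $P^1=\mathrm{span}(e_1,e_2)$ and $P^2=\mathrm{span}(f_1,f_2)$. Every union of two transversal planes is isometric to some $P_\a$. We give the point $\sum_kz_ke_k+\sum_kw_kf_k$ the oblique coordinates $z=z_1+iz_2$ and $w=w_1+iw_2$. Then $P_\a=\{zw=0\}$, and the Euclidean norm is
\be\label{norm}|(z,w)|_\a^2=|z|^2+|w|^2+2\,z\cdot Cw,\qquad C=\diag(\cos\a_1,\cos\a_2).\ee

A point of a minimal set is of type $2\PP$ if some blow-up limit at this point is a union of two transversal planes. An entire minimal set $E$ is \emph{asymptotic to} $P_\a$ if $R_j^{-1}E\to P_\a$ for some sequence $R_j\to\infty$. We measure distances in a ball by
$$d_{q,r}(E,F)=\frac1r\max\Big\{\sup_{p\in E\cap B(q,r)}d(p,F),\ \sup_{p\in F\cap B(q,r)}d(p,E)\Big\}.$$

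\begin{defn}
A pair $\a\in\mathcal A$ is good if there is $\lambda>0$ such that every minimal set $E$ in an open set $U\supset B(0,1)$ with $d_{0,1}(E,P_\a)\le\lambda$ has a $2\PP$ point in $B(0,\frac1{100})$. Otherwise $\a$ is exceptional.
\end{defn}

Liang proved in \cite{L1} that $P_\a$ is minimal when $\a_1$ is close to $\frac\pi2$. The main theorem of \cite{L3} (Theorem 1.16) asserts that all pairs with $\a_1\ge\theta_1$ are good, with a single $\lambda$, for some non-explicit $\theta_1<\frac\pi2$.

That statement needs a correction. When the planes are orthogonal, the Jacobians of $z$ and $w$ on any 2-plane satisfy $|Jz|+|Jw|\le1$, with equality on complex lines. Both coordinates are injective on the curve $\{zw=a\}$, $a\ne0$. If a large compact piece of this curve is deformed away from its boundary, then by degree theory its two projections do not shrink. Hence the curve is a minimal set. This is the classical projection argument (cf.\ \cite{Mo84,L1}), and we claim no novelty for it. The curve is smooth, and it tends to $P_\a$ as $a\to0$. So $(\frac\pi2,\frac\pi2)$ is exceptional. The step of \cite{L3} that fails for this curve is Proposition 2.28, on the surjectivity of projections.

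When $\a_1=\a_2$ the norm \eqref{norm} is Hermitian, and we call \emph{hyperbolas} the translates of the curves $\{zw=a\}$, $a\in\C^*$. When $\a_1=\a_2=\frac\pi2$ we also include the translates of $\{z\bar w=a\}$. When $\a_1\ne\a_2$ there are no hyperbolas. Set
$$\theta_*=\arccos\tfrac4{11}.$$
Our first two theorems show that above this angle the hyperbolas are the only obstruction.

\begin{thm}\label{local}
For each $\theta_1>\theta_*$ there is $\lambda_0>0$ with the following property. Let $\a\in\mathcal A$ with $\a_1\ge\theta_1$, and let $E$ be a minimal set in $U\supset B(q,r)$ such that
$$d_{q,r}(E,P_\a+q)\le\lambda_0(\a_2-\a_1).$$
Then $E$ has a $2\PP$ point $q'\in B(q,r/100)$, and $E\cap B(q',r/3)$ is the union of two smooth minimal graphs that meet only at $q'$.

On the other hand, if $\a_1>\theta_*$ and $\lambda>\a_2-\a_1$, there is a smooth entire minimal set $E$ with $d_{0,1}(E,P_\a)<\lambda$.
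\end{thm}

\begin{thm}\label{global}
Let $\a_1>\theta_*$. The entire minimal sets asymptotic to $P_\a$ are exactly the translates of $P_\a$ and, when $\a_1=\a_2$, the hyperbolas.
\end{thm}

For smaller angles we need a variant of the topological minimality of \cite{L2}. Let $\Gamma$ be the union of the unit circles of $P^1$ and $P^2$, oriented by $z$ and $w$. For a compact set $F\supset\Gamma$, let $D(F)\subset\Z^2$ be the group formed by the degrees, on these two circles, of all the continuous maps $F\to S^1$. Let $\K$ be the set of $\a\in\mathcal A$ such that $H^2(F)\ge2\pi$ whenever $D(F)$ does not meet
$$\D_0=\{(1,0),(0,1),(1,1),(1,-1)\}.$$
The set $\K$ is closed, and $P_\a$ is minimal for $\a\in\K$. Interiors and boundaries are taken relative to $\mathcal A$.

\begin{thm}\label{all}
(1) A pair $\a\in\mathcal A$ is good if and only if every entire minimal set asymptotic to $P_\a$ is a translate of $P_\a$. The exceptional pairs form a closed set.

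(2) This set is contained in the union of the diagonal $\{\a_1=\a_2\}$ and countably many curves that are convex in the coordinates $(\cos\a_1,\cos\a_2)$. So the good pairs form an open set of full measure in $\mathcal A$.

(3) The set $\K$ contains $\{\a_1\ge\theta_*\}$. Every interior point of $\K$ with $\a_1\ne\a_2$ is good, and every boundary point of $\K$ is exceptional.
\end{thm}

Lawlor \cite{La} showed that $P_\a$ is not minimal when $\a_1+\a_2<\frac{2\pi}3$. For $0<\theta<\frac\pi3$, the connected set $\{\theta\le\a_1<\a_2\}$ therefore meets both $\K$ and its complement, and so contains an exceptional pair. Thus the condition $\a_1\ne\a_2$ alone does not make a pair good, and $\theta_*$ cannot be replaced by any angle below $\frac\pi3$ in Theorems \ref{local} and \ref{global}.

We have not been able to close the gap between $\frac\pi3$ and $\theta_*$. We expect the exceptional pairs to be those with $\a_1=\a_2\ge\frac\pi3$ or $\a_1+\a_2=\frac{2\pi}3$. By Theorem \ref{all}\,(3), this would imply Morgan's conjecture \cite{Mo93} that $P_\a$ is minimal whenever $\a_1+\a_2\ge\frac{2\pi}3$.

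The closest other results concern oriented surfaces. Entire area-minimizing currents in $\R^4$ with quadratic area growth are algebraic \cite{ERM}. Lee \cite{Lee} and Li and Wang \cite{LW} classify the stationary integral cycles asymptotic to two transversal planes that are complex lines for a common orthogonal complex structure. Their starting point is that such a cycle is calibrated. This is not available for minimal sets, which may be non-orientable and have triple junctions, nor when $\a_1\ne\a_2$. For the tetrahedral cone in $\R^3$, the two questions above were answered by Caselli and Lihn \cite{CL}.

The paper is arranged as follows. Section 2 reduces the local question to the global one by a stopping time argument, a method taken from \cite{L1,L3}. In Section 3 we attach a $2\times2$ matrix $A$ to an entire minimal set, and show that it controls the change of measure when the angles vary. Section 4 uses minimality to restrict the projections of the set. Section 5 contains the main estimate, an inequality for $A$ obtained from the Dirichlet energies of four projections. Section 6 gives the classification. In Section 7 we prove that the hyperbolas are minimal, and obtain Theorems \ref{local}, \ref{global} and \ref{all}\,(3). Section 8 treats almost all angles.

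\medskip\noindent\textbf{Some useful notation}

We identify $\C$ with $\R^2$. When several angles occur, we work in the fixed space $\C^2$, with the fixed cone $P=\{zw=0\}$, and let the norm \eqref{norm} vary. We then write $H^2_\a$ for the Hausdorff measure, and $C'$ for the matrix associated with $\a'$. If $\a^j\to\a$, the norms are related by linear isometries that tend to the identity, so compactness arguments are unaffected.

We set $L_1\zeta=(\zeta,0)$, $L_2\zeta=(0,\zeta)$ and $\zeta^*=\zeta/|\zeta|^2$.

Sets converge in the local Hausdorff sense.

\section{A stopping time argument}

We shall use the following known facts about a minimal set $E$.

\smallskip
(R1) (\cite{Alm}, \cite{All}, \cite[Sections 5--7]{D}.) The set $E$ is rectifiable, locally Ahlfors regular, and stationary as a varifold of multiplicity one. The ratio $H^2(E\cap B(q,r))/\pi r^2$ is nondecreasing in $r$, and is constant only if $E$ is a cone centered at $q$. Near a point of density 1, called a regular point, $E$ is a smooth minimal surface. The other points form a closed set of measure zero.

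(R2) (\cite[Sections 3, 4]{D}, \cite{All}.) A sequence of minimal sets has a subsequence that converges to a minimal set. The measures converge as well, and the convergence is smooth, with multiplicity one, near the regular points of the limit.

(R3) (\cite[Proposition 14.1, Theorem 16.1]{D}.) A minimal cone meets the unit sphere in finitely many great circles and arcs of great circles. These intersect only at the ends of the arcs, which meet in threes. Near each of its points, $E$ is homeomorphic to a minimal cone.
\smallskip

Fix $P=P_\a$. By (R2) and Allard's estimate there is $\e_0>0$ with the following property. If $E$ is minimal in $B(q,s)$ and $\e=d_{q,s}(E,P+q)\le\e_0$, then $E\cap B(q,\frac34s)\bs B(q,\frac14s)$ consists of two annuli, which are minimal graphs over $P^1+q$ and $P^2+q$ with slope $O(\e)$. The constants are locally uniform in $\a$. When this holds for an interval of radii $s$, the graphs fit together into two annuli, which we call \emph{sheets}. In particular, a minimal cone $Q$ centered at 0 with $d_{0,1}(Q,P)\le\e_0$ is a union of two planes.

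To see that a long sheet cannot turn slowly, we use the Gauss map. Let $\xi$ be the unit tangent 2-vector of an oriented minimal surface. The maps $\xi^\pm=(\xi\pm*\xi)/\sqrt2$ take values in two unit 2-spheres, and are holomorphic for suitable orientations of these spheres \cite{HO}.

\begin{lem}\label{gauss}
Let $\Sigma$ be a compact oriented minimal annulus, and let $g$ be one of the maps $\xi^\pm$. Suppose that $g(\Sigma)$ has diameter at most 1, and that on the $i$-th boundary curve $g$ stays within spherical distance $\delta\le\frac1{10}$ of a point $a_i$. Then the spherical distance from $a_1$ to $a_2$ is at most $2\delta$.
\end{lem}

\begin{proof}
Otherwise the two closed caps of radius $\delta$ are disjoint, and the complement $\Omega$ of their union is connected. The map $g$ is not constant, so it is open in the interior of $\Sigma$. Thus $g(\Sigma)\cap\Omega$ is open and closed in $\Omega$. It is nonempty because $\Sigma$ is connected. Hence $g(\Sigma)\supset\Omega$, which contradicts the bound on the diameter.
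\end{proof}

\begin{lem}\label{unique}
If an entire minimal set $E$ is asymptotic to $P$, then $R^{-1}E\to P$ as $R\to\infty$.
\end{lem}

\begin{proof}
Let $R_j^{-1}E\to P$, fix a small $\e>0$, and set
$$S_j=\inf\{s>R_j:d_{0,s}(E,P)>\e\}.$$
Suppose that all the $S_j$ are finite. Then $S_j/R_j\to\infty$. By (R1) and (R2), a subsequence of $S_j^{-1}E$ tends to a minimal cone $Q$ with $d_{0,1}(Q,P)\le\e$, which is a union of two planes. Lemma \ref{gauss}, applied to both Gauss maps of each sheet between the radii $R_j$ and $S_j/2$, gives $Q=P$. But then $d_{0,s}(E,P)\le\e$ on $[S_j,2S_j]$ for large $j$, contrary to the definition of $S_j$.
\end{proof}

\begin{pro}\label{stop}
Let $E_j$ be minimal sets in $B(0,1)$ that converge to $P$. Along a subsequence there are points $q_j\to0$ for which one of the following holds.

(a) Each $q_j$ is a $2\PP$ point, and $E_j\cap B(q_j,\frac13)$ is the union of two smooth minimal graphs, over $P^1$ and $P^2$, that meet only at $q_j$.

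(b) There are positive radii $r_j\to0$ such that $r_j^{-1}(E_j-q_j)$ tends to an entire minimal set $E$ that is asymptotic to $P$, but is not a translate of $P$. Moreover
\be\label{middle}s_j^{-1}(E_j-q_j)\to P\quad\mbox{whenever }s_j\le\tfrac12\mbox{ and }s_j/r_j\to\infty.\ee
\end{pro}

\begin{proof}
Fix a small $\e>0$. Consider the pairs $(q,r)$ with $|q|\le\frac14$, $0\le r\le\frac12$ and
$$d_{q,s}(E_j,P+q)\le\e\quad\mbox{for all }s\in(r,\tfrac12).$$
They form a nonempty compact set, since $d_{q,s}$ is defined with open balls. Choose such a pair $(q_j,r_j)$ with $r_j$ smallest. Testing with $q=0$ gives $r_j\to0$. A limit point $q$ of $(q_j)$ satisfies $d_{q,s}(P,P+q)\le\e$ for all small $s$, so $q=0$.

Suppose that $r_j=0$ along a subsequence. Then $E_j\cap B(q_j,\frac13)\bs\{q_j\}$ consists of two sheets, and every blow-up limit at $q_j$ is a union of two transversal planes. The closure of each sheet is stationary and has density 1 at $q_j$, so it is smooth there. This is (a).

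Otherwise we may assume that $r_j>0$ and that $r_j^{-1}(E_j-q_j)$ tends to an entire minimal set $E$. We have $d_{0,s}(E,P)\le\e$ for $s>1$. So the blow-in limits of $E$ are unions of two planes, and $E$ has density 2 at infinity.

To prove \eqref{middle} we may assume that $s_j\to0$ and $s_j^{-1}(E_j-q_j)\to Q$. We compare the density ratios of $E_j$ at $q_j$ with those at the radii $Rr_j$ and $\frac12$, and let $R\to\infty$. This shows that all the density ratios of $Q$ at 0 equal 2. Hence $Q$ is a cone close to $P$, and so a union of two planes. Lemma \ref{gauss}, applied to the sheets between the radii $s_j$ and $\frac13$, gives $Q=P$. By a diagonal argument, $E$ is asymptotic to $P$.

Finally, suppose that $E=P+v$, and put $q_j'=q_j+r_jv$. Then we have $d_{q_j',s_j}(E_j,P+q_j')\to0$ for every sequence $s_j\in(r_j/2,\frac12)$. This follows from the convergence to $E$ when $s_j/r_j$ is bounded, and from \eqref{middle} when it tends to infinity. So for large $j$ the pair $(q_j',r_j/2)$ was allowed, which contradicts the choice of $r_j$.
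\end{proof}

\begin{rem}\label{neck}
Suppose that $E$ is a hyperbola in case (b). Then for large $j$ the set $\Sigma_j=E_j\cap\overline B(q_j,\frac13)$ is a smooth annulus, and the image of one of its Gauss maps has a diameter that tends to 0.
\end{rem}

Indeed, a hyperbola is a complex curve for an orthogonal complex structure, so one of its Gauss maps is constant. The convergence to $E$ is smooth at the scale $Rr_j$. By \eqref{middle}, the rest of $\Sigma_j$ consists of two sheets, whose slope is as small as we wish when $R$ and $j$ are large.

\begin{proof}[Proof of Theorem \ref{all}\,(1)]
If $\a$ is exceptional, there are minimal sets $E_j\to P_\a$ with no $2\PP$ point in $B(0,\frac1{100})$, and (b) must hold for them. Conversely, let $\a$ be good and let $E$ be asymptotic to $P_\a$. Then $E$ has a point of density 2, which is also its density at infinity. By (R1) it is a cone, hence a translate of $P_\a$. Lastly, $d_{0,1}(E,P_\a)\le d_{0,1}(E,P_{\a'})+O(|\a-\a'|)$, so the good pairs form an open set.
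\end{proof}

\section{The two ends, and a competitor}

In Sections 3--6, $\a\in\mathcal A$ is arbitrary unless stated otherwise, and $E$ is an entire minimal set asymptotic to $P=P_\a$.

By Lemma \ref{unique}, outside a compact set $E$ consists of two minimal graphs whose slopes tend to 0. The projection of the $i$-th end to $P^i$ is quasiconformal, with dilatation tending to 1. So this end has a conformal parametrization $p_i(\zeta)$, $|\zeta|\ge R_0$, with $|p_i(\zeta)|=|\zeta|^{1+o(1)}$. Let $E(R)$ be the compact set obtained from $E$ by removing the part $|\zeta|>R$ of each end. If $f$ is $C^1$ and $g$ is linear on $\R^4$, stationarity gives Green's formula for the tangential gradients:
\be\label{green}\int_{E(R)}\nabla f\cdot\nabla g\,dH^2=\sum_{i=1,2}\int_{|\zeta|=R}(f\circ p_i)\,\partial_r(g\circ p_i)\,|d\zeta|.\ee
The next lemma expresses the usual balance of forces and torques between the ends.

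\begin{lem}\label{ends}
After a translation of $E$, the parameters can be chosen so that
\be\label{exp}\begin{split}
p_1(\zeta)&=(\zeta+M_1\zeta^*,\ A\zeta^*)+O(|\zeta|^{-2}),\\
p_2(\zeta)&=(A^t\zeta^*,\ \zeta+M_2\zeta^*)+O(|\zeta|^{-2}),
\end{split}\ee
where $A,M_1,M_2$ are real $2\times2$ matrices and $\tr M_1=\tr M_2=-\tr(CA)$. These expansions may be differentiated. For linear functions $f$ and $g$,
\be\label{stress}\int_{E(R)}\nabla f\cdot\nabla g=\int_{P\cap B(0,R)}\nabla f\cdot\nabla g+o(1)\qquad(R\to\infty).\ee
\end{lem}

\begin{proof}
The map $p_i$ is harmonic, so its growth implies that
$$p_i(\zeta)=\Lambda_i\zeta+a_i\log|\zeta|+b_i+\Lambda_i'\zeta^*+O(|\zeta|^{-2}),$$
with linear maps $\Lambda_i\ne0$ and $\Lambda_i'$. The first two orders of the conformality relation $|\partial_rp_i|^2=r^{-2}|\partial_\vartheta p_i|^2$ show that $\Lambda_i$ is a similarity, necessarily onto $P^i$, and that $a_i\perp P^i$. We choose $\zeta$ so that $\Lambda_i=L_i$.

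Formula \eqref{green} with $f=1$ gives $a_1+a_2=0$. As $P^1+P^2=\R^4$, both vectors vanish. Translations of $E$ and of the two parameters then remove $b_1$ and $b_2$. The next order of the conformality relation now reads
\be\label{conf}\langle L_ie_1,\Lambda_i'e_1\rangle_\a+\langle L_ie_2,\Lambda_i'e_2\rangle_\a=0,\ee
where $(e_1,e_2)$ is the basis of $\R^2$.

For a linear function $f$ write $f\circ p_i=u_i(f)\cdot\zeta+u_i'(f)\cdot\zeta^*+O(|\zeta|^{-2})$. The right-hand side of \eqref{green} equals
$$\pi R^2\sum_iu_i(f)\cdot u_i(g)+\pi\sum_i\big[u_i'(f)\cdot u_i(g)-u_i(f)\cdot u_i'(g)\big]+o(1).$$
The left-hand side is symmetric in $f$ and $g$, so the second sum vanishes. This proves \eqref{stress}. With $f=w_l$ and $g=z_k$, it shows that the coefficient of $\zeta^*$ in $z\circ p_2$ is the transpose of the one in $w\circ p_1$. Then \eqref{conf} gives the traces.
\end{proof}

We keep this normalization, and now flatten the ends. Fix a smooth function $\chi$ on $[1,2]$ that equals 1 near 1 and 0 near 2. Let $\widehat E(R)$ be the union of $E(R)$ and the two annuli parametrized by
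$$L_i\zeta+k_i(\zeta),\qquad k_i(\zeta)=\chi(|\zeta|/R)\,(p_i(\zeta)-L_i\zeta),\qquad R\le|\zeta|\le2R.$$
Put $F(R)=(2R)^{-1}\widehat E(R)$. For large $R$ the new annuli are still graphs. So $F(R)$ is homeomorphic to $E(S)$ for every large $S$, by a map that sends $L_ie\in\Gamma$ to $p_i(Se)$ for $|e|=1$.

\begin{lem}\label{flat}
For every $\a'\in\mathcal A$,
$$H^2_{\a'}(\widehat E(R))\le8\pi R^2+2\pi\tr\big((C-C')A\big)+o(1).$$
In particular, if $\tr(C'A)>\tr(CA)$, then $H^2_{\a'}(F(R))<2\pi$ for large $R$.
\end{lem}

\begin{proof}
The measure of the image of a map $p$ is at most $\frac12\int|dp|^2_{\a'}$, whatever the conformal structure of the source. On $E(R)$ we use the structure given by $\a$. By \eqref{stress} the energy of the inclusion is $2\pi R^2+o(1)$, because all our norms agree on $P^1$ and on $P^2$.

On the $i$-th annulus we use the coordinate $\zeta$. Since $|dk_i|=O(R^{-2})$, an integration by parts shows that the energy there is
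$$3\pi R^2-\int_{|\zeta|=R}\langle L_i\zeta/R,k_i\rangle_{\a'}|d\zeta|+o(1)=3\pi R^2-\pi\tr M_i-\pi\tr(C'A)+o(1).$$
We add the three terms and use $\tr M_i=-\tr(CA)$.
\end{proof}

\section{Degrees and projection properties}

\begin{lem}\label{compare}
Let $f:E(R)\to\C^2$ be Lipschitz, with $f(p_i(\zeta))=L_i\zeta/R$ for $|\zeta|=R$. Then $H^2_\a(f(E(R)))\ge2\pi$.
\end{lem}

\begin{proof}
Take $S>R$. Define $\varphi=Sf$ on $E(R)$, and on the ends set
$$\varphi(p_i(\zeta))=\begin{cases}SL_i\zeta/|\zeta|,&R\le|\zeta|\le S,\\
L_i\zeta+(|\zeta|-S)(p_i(\zeta)-L_i\zeta),&S\le|\zeta|\le S+1,\\
p_i(\zeta),&|\zeta|\ge S+1.\end{cases}$$
The map $\varphi-id$ has a compactly supported Lipschitz extension to $\R^4$. With the linear homotopy, $\varphi$ becomes a deformation. Minimality gives
$$2\pi S^2+O(S)=H^2(E(S+1))\le S^2H^2(f(E(R)))+O(S),$$
and we let $S\to\infty$.
\end{proof}

Let $D(E)\subset\Z^2$ be the group formed by the degrees of the continuous maps $E\to S^1$ on large circles $|\zeta|=R$ of the two ends. Thus $D(E)=D(F(R))$.

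\begin{lem}\label{degrees}
The group $D(E)$ contains neither $(1,0)$ nor $(0,1)$. If it contains $(1,-1)$, then $\a_1=\a_2$. If it contains $(1,1)$, then $\a_1=\a_2=\frac\pi2$.
\end{lem}

\begin{proof}
Let $u:E\to S^1$ have degrees $(1,k)$. After a homotopy, we may assume that $u$ is locally Lipschitz, and that for $|\zeta|\ge R$ it equals $\zeta/|\zeta|$ on the first end and $(\zeta/|\zeta|)^k$ on the second.

Suppose that $k=0$. Define $f$ on $E(3R)$ as follows. On $E(R)$ and on the first end, $f=(u,0)$. On the second end, $f=(2-|\zeta|/R,0)$ for $R\le|\zeta|\le2R$, and $f=(0,(|\zeta|/R-2)\zeta/|\zeta|)$ for $2R\le|\zeta|\le3R$. The image is the union of a circle, a segment and a unit disc, which contradicts Lemma \ref{compare}. The case $(0,1)$ is symmetric.

Suppose that $k=-1$. The curve $\{zw=1\}$ is minimal for the orthogonal norm, and its matrix is $\diag(1,-1)$. If $\a_1<\a_2$, Lemma \ref{flat} applied to this curve gives a smooth annulus, bounded by $\Gamma$, with $H^2_\a$ measure less than $2\pi$. Parametrize it by $h:S^1\times[0,1]\to\C^2$, with $h(e,0)=(e,0)$ and $h(e,1)=(0,e^k)$. Let $t:E(R)\to[0,1]$ be Lipschitz, equal to 0 on the first boundary curve and to 1 on the second. Then $f=h(u,t)$ contradicts Lemma \ref{compare}.

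For $k=1$ we argue in the same way with $\{z\bar w=1\}$, whose matrix is $I$. We get a contradiction unless $\tr C=0$.
\end{proof}

From now on, a \emph{projection} is one of the linear maps $z$, $Ow$ or $z+Ow$ from $\C^2$ to $\C$, where $O\in O(2)$. Its degree $\deg\ell$ is $(1,0)$, $(0,\det O)$ or $(1,\det O)$, respectively. If a projection $\ell$ omits a value $v\ne0$ on $E$, the map $(\ell-v)/|\ell-v|$ shows that $\deg\ell\in D(E)$. Hence
\be\label{onto}\ell(E)\supset\C^*\quad\mbox{if }\deg\ell\notin D(E).\ee

At a regular point $p$, a choice of orientation of the tangent plane gives a sign to the Jacobian $J\ell(p)$. We say that $p$ is \emph{single} for $\ell$ if $J\ell(p)\ne0$, $\ell(p)\ne0$, and no other point of $E$ has the same image under $\ell$.

\begin{lem}\label{single}
Suppose that $p$ is single for two projections $\ell$ and $\ell'$, and let $s$ be the sign of $J\ell(p)J\ell'(p)$. Then $\deg\ell-s\deg\ell'\in D(E)$.
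\end{lem}

\begin{proof}
The map
$$\frac{\ell-\ell(p)}{|\ell-\ell(p)|}\Big(\frac{\ell'-\ell'(p)}{|\ell'-\ell'(p)|}\Big)^{-s}:E\bs\{p\}\to S^1$$
has the stated degrees on the ends. It has degree 0 on the boundary of a small disc of $E$ around $p$, so it can be redefined continuously in that disc.
\end{proof}

\section{Estimates for the Dirichlet energy of projections}

Let $\ell$ be a projection, and let $N=N_\ell(v)$ be the number of points of $E\cap\ell^{-1}(v)$. For large $|v|$ we have $N=n$, where $n=1$ for $z$ and $Ow$, and $n=2$ for $z+Ow$. On an oriented tangent plane, split $d\ell$ into its complex linear and antilinear parts, with coefficients $\partial\ell$ and $\bar\partial\ell$. Then
$$\tfrac12|d\ell|^2=|\partial\ell|^2+|\bar\partial\ell|^2,\qquad J\ell=|\partial\ell|^2-|\bar\partial\ell|^2.$$
Reversing the orientation exchanges $|\partial\ell|$ and $|\bar\partial\ell|$. So $m(\ell)=\min(|\partial\ell|^2,|\bar\partial\ell|^2)$ does not depend on it, and $\frac12|d\ell|^2=|J\ell|+2m(\ell)$. By \eqref{exp}, $m(\ell)=O(|\zeta|^{-4})$ on both ends. We can therefore define the renormalized energy
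\be\label{energy}\En(\ell)=\int_\C(N-n)\,dv+2\int_Em(\ell)\,dH^2.\ee

\begin{lem}\label{values}
We have $\En(z)=\En(Ow)=\pi\tr(CA)$ and
$$\En(z+Ow)=2\pi\tr(CA)-2\pi\tr(OA).$$
\end{lem}

\begin{proof}
On $n$ of the ends, $\ell=O_i\zeta+T_i\zeta^*+O(|\zeta|^{-2})$ with $O_i\in O(2)$. For large $R$, $\ell$ maps the part $|\zeta|>R$ of such an end bijectively onto the exterior of a curve, and this curve encloses the area
$$S_i=\pi R^2+\pi\tr(O_i^tT_i)+o(1).$$
On the remaining end, if there is one, $|d\ell|^2$ is integrable. The area formula and \eqref{stress} give
$$\En(\ell)=\lim_{R\to\infty}\Big(\frac12\int_{E(R)}|d\ell|^2-\sum S_i\Big)=-\pi\sum\tr(O_i^tT_i).$$
For $z$ and $Ow$, the matrix $O_i^tT_i$ is $M_1$ and $M_2$, respectively. For $z+Ow$, the two matrices are $M_1+OA$ and $M_2+O^tA^t$.
\end{proof}

The next lemma bounds the square of the multiplicity. It rests on the determinant inequality for positive divergence-free matrix fields (see Serre \cite{Se}). Inequalities of this kind are applied to projections of varifolds in \cite{DP,FT}.

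\begin{lem}\label{square}
For every projection $\ell$, \ $\int_\C(N^2-n^2)\,dv\le2n\,\En(\ell)$.
\end{lem}

\begin{proof}
Let $\sigma$ be the image under $\ell$ of the matrix-valued measure $(\nabla\ell_k\cdot\nabla\ell_l)_{k,l}\,H^2|_E$. It is locally finite, symmetric and positive semidefinite.

It is also divergence-free. To see this, apply \eqref{green} with $f=\psi\circ\ell$, where $\psi\in C_c^\infty(\C)$, and $g=\ell_k$. For large $R$ the boundary term vanishes on an end where $\ell\to\infty$, and it is $O(R^{-1})$ on an end where $\ell\to0$.

By the area formula, $\sigma$ dominates the measure whose density at $v$ is the sum, over the fiber of $v$, of the matrices $(\nabla\ell_k\cdot\nabla\ell_l)/|J\ell|$. Each of these matrices has determinant 1. Let $\rho$ be a smooth nonnegative mollifier with compact support. Since $\sqrt{\det}$ is concave, monotone and homogeneous on positive semidefinite $2\times2$ matrices,
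\be\label{mink}\det(\rho*\sigma)\ge(\rho*N)^2.\ee

Put $G=\rho*\sigma-nI$. By \eqref{exp}, $G=O(|v|^{-2})$, so $G\in L^2$. Since $G$ is symmetric and divergence-free, its Fourier transform at $\eta$ is a scalar multiple of $\eta^\perp\otimes\eta^\perp$. By Plancherel's theorem, $\int\det G=0$.

Next, $\tr\sigma-2n\,dv$ is the sum of $2(N-n)\,dv$ and the image of $4m(\ell)H^2|_E$. It is thus a finite measure with total mass $2\En(\ell)$. Consequently
$$\int\big(\det(\rho*\sigma)-n^2\big)=\int(\det G+n\tr G)=2n\,\En(\ell).$$
Now let $\rho$ tend to the Dirac mass. As $\rho*N=n$ outside a fixed disc, \eqref{mink} and Fatou's lemma finish the proof.
\end{proof}

We come to the main estimate. The set $E$ need not be orientable, but Lemma \ref{single} lets us choose a useful orientation at each point separately.

\begin{pro}\label{key}
Let $O\in O(2)$, and suppose that $(1,\det O)\notin D(E)$. Then
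$$\tr(CA)\ge\tfrac4{11}\tr(OA).$$
\end{pro}

\begin{proof}
Put $\omega=Ow$, $x=z+\omega$ and $y=z-\omega$. With $\kappa=2\pi\tr(CA)$ and $\tau=2\pi\tr(OA)$, Lemma \ref{values} says that
\be\label{three}\En(z)+\En(\omega)=\kappa,\qquad\En(x)=\kappa-\tau,\qquad\En(y)=\kappa+\tau.\ee
By \eqref{onto}, Lemma \ref{degrees} and the hypothesis, $N_z$, $N_\omega$ and $N_x$ are at least 1 almost everywhere.

\smallskip
Step 1: the projections $z$ and $\omega$. Let $\ell$ be one of them. Set $e(\ell)=m(\ell)$ at the points that are single for $\ell$. At the other regular points set
$$e(\ell)=m(\ell)+|J\ell|=\max(|\partial\ell|^2,|\bar\partial\ell|^2).$$
Adding \eqref{energy} and the inequality of Lemma \ref{square} gives
$$3\En(\ell)\ge\int(N^2+N-2)+2\int_Em(\ell).$$
The number $N^2+N-2$ is 0 for $N=1$, and at least $2N$ for $N\ge2$. By the area formula,
\be\label{step1}3\En(\ell)\ge2\int_Ee(\ell).\ee

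Step 2: the choice of orientation. Call an orientation at a regular point $p$ \emph{suitable} if $J\ell(p)<0$ for each $\ell\in\{z,\omega\}$ for which $p$ is single. For such an orientation, $e(z)\ge|\partial z|^2$ and $e(\omega)\ge|\partial\omega|^2$. The parallelogram law then gives
$$2e(z)+2e(\omega)\ge|\partial x|^2+|\partial y|^2\ge m(x)+m(y).$$

A suitable orientation always exists. Otherwise $p$ would be single for both $z$ and $\omega$, with Jacobians of opposite signs, and Lemma \ref{single} would give $(1,\det O)\in D(E)$.

If $p$ is single for $x$, then the orientation with $Jx(p)>0$ is suitable. Otherwise $p$ would also be single for $z$ or $\omega$, with a positive Jacobian. Lemma \ref{single} would then put $(0,\det O)$ or $(1,0)$ in $D(E)$, contrary to Lemma \ref{degrees}. For this orientation $|\partial x|^2=m(x)+|Jx|$, so at such points we gain the term $|Jx|$. Its integral over these points is the area of $\{N_x=1\}$. With \eqref{step1} we obtain
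\be\label{step2}3\kappa\ge|\{N_x=1\}|+\int_Em(x)+\int_Em(y).\ee

Step 3: the projections $x$ and $y$. Every integer $N\ge1$ satisfies
$$2\cdot\mathbf 1_{\{N=1\}}-(N-2)\ge-(N^2-4).$$
Hence \eqref{energy} and Lemma \ref{square} give
$$2|\{N_x=1\}|+2\int_Em(x)\ge\En(x)-\int(N_x^2-4)\ge-3\En(x).$$
Every integer satisfies $(N-2)(N-3)\ge0$, that is, $N-2\le\frac15(N^2-4)$. Hence
$$2\int_Em(y)=\En(y)-\int(N_y-2)\ge\tfrac15\En(y).$$
We insert these two bounds in \eqref{step2} and use \eqref{three}:
$$3\kappa\ge-\tfrac32(\kappa-\tau)+\tfrac1{10}(\kappa+\tau).$$
This is $44\kappa\ge16\tau$.
\end{proof}

\section{Global regularity}

By \eqref{onto} and Lemma \ref{degrees}, $N_z\ge1$ and $N_w\ge1$ almost everywhere. So \eqref{energy} and Lemma \ref{values} show that $\tr(CA)\ge0$. We now treat the case of equality. The way singular points are excluded below follows the uniqueness proof for orthogonal planes in \cite[Section 3]{L1}.

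\begin{pro}\label{rigid}
If $\tr(CA)=0$, then $E$ is $P$ or a hyperbola.
\end{pro}

\begin{proof}
We have $\En(z)=\En(w)=0$. Hence $N_z=N_w=1$ almost everywhere, and $m(z)=m(w)=0$ at every regular point.

Let $Q$ be a blow-up limit of $E$ at some point. Suppose that three faces of $Q$ meet along a ray $\R_+b$, and assume for instance that $z(b)\ne0$. By (R2), $m(z)=0$ on these faces, so $z$ is a similarity on each of them. Their images contain three half discs centered at $z(b)$, and two of these overlap. By (R2) again, $N_z\ge2$ on an open set, which is impossible.

So, by (R3), $Q$ is a union of planes. If it contains two planes, then $E$ is a cone by (R1), and $E=P$ by our normalization. Otherwise every point of $E$ is regular, as we now assume.

The surface $E$ has no compact component. If it had two components, each would have density 1 at infinity. They would be planes parallel to $P^1$ and $P^2$, and would meet. So $E$ is connected.

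In a local conformal coordinate, $\partial z$ and $\overline{\bar\partial z}$ are holomorphic and their product is 0. Thus $z$ is locally holomorphic or antiholomorphic. It is not constant, so it is open. Since $N_z=1$ almost everywhere, it is injective. It extends across the puncture of the second end with the value 0, so this end covers a punctured neighborhood of 0, and therefore $0\notin z(E)$. By \eqref{onto}, $z$ is a bijection from $E$ to $\C^*$. The same holds for $w$.

Now $w\circ z^{-1}$ is a conformal or anticonformal bijection of $\C^*$ that exchanges 0 and $\infty$. Hence $E=\{zw=a\}$ or $E=\{z\bar w=a\}$. Accordingly $D(E)$ contains $(1,-1)$ or $(1,1)$, and Lemma \ref{degrees} gives the required condition on $\a$.
\end{proof}

\begin{pro}\label{class}
If $\a_1>\theta_*$, then $E$ is $P$ or a hyperbola.
\end{pro}

\begin{proof}
We show that $\tr(CA)=0$. This is clear if $C=0$, so let $C\ne0$. If $\a_1=\a_2$, take $O=I$. If $\a_1<\a_2$, take a diagonal $O\in O(2)$ with $\tr(OA)=|A_{11}|+|A_{22}|$. In both cases $(1,\det O)\notin D(E)$ by Lemma \ref{degrees}, and Proposition \ref{key} gives
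$$0\le\tr(CA)\le\cos\a_1\tr(OA)\le\tfrac{11}4\cos\a_1\tr(CA).$$
Since $\frac{11}4\cos\a_1<1$, we get $\tr(CA)=0$, and Proposition \ref{rigid} applies.
\end{proof}

\section{Minimality of the hyperbolas, and local regularity}

Let $\D$ be either $\D_0$ or $\D_1=\{(1,0),(0,1),(1,1)\}$. Call a compact set $F\supset\Gamma$ \emph{admissible} if $D(F)\cap\D=\emptyset$. Admissibility is preserved by continuous maps that fix $\Gamma$. It is also preserved by Hausdorff limits, since a map from a compact set to $S^1$ extends to a neighborhood.

Let $\K(\D)$ be the closed set of those $\a$ for which every admissible set has $H^2_\a$ measure at least $2\pi$. Thus $\K=\K(\D_0)$. As in \cite{L1}, we study minimizers whose measure is smaller than that of the cone.

\begin{lem}\label{exist}
If $\a\notin\K(\D)$, there is an admissible set $F\subset\overline B(0,1)$ with $H^2_\a(F)<2\pi$, such that $F\bs\Gamma$ is minimal in $\R^4\bs\Gamma$. Moreover $(\frac\pi2,\frac\pi2)\in\K(\D)$.
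\end{lem}

\begin{proof}
We use Reifenberg's theorem \cite{Re}, in the form of \cite[Theorem 1.2]{Fa}. For any subgroup $L$ of the \v Cech homology group $\check H_1(\Gamma;\R/\Z)$, the measure $H^2$ attains its minimum among the compact sets $F\supset\Gamma$ in whose homology $L$ is mapped to 0.

The group $\check H_1(F;\R/\Z)$ is the Pontryagin dual of the group of homotopy classes of maps $F\to S^1$. So the kernel of $\check H_1(\Gamma;\R/\Z)\to\check H_1(F;\R/\Z)$ is the annihilator of $D(F)$. Take an admissible set $F_0$ of measure less than $2\pi$, and let $L$ be the annihilator of $D(F_0)$. We obtain a set $F$ of least measure subject to $D(F)\subset D(F_0)$. After a nearest point projection, $F\subset\overline B(0,1)$.

It remains to make $F$ reduced. Let $F^*$ be the union of $\Gamma$ and the support of $H^2|_F$. Given $u:F^*\to S^1$, choose a smooth $\tilde u:\R^4\to\C$ with $|\tilde u-u|<\frac14$ on $F^*$. Since $H^2(F\bs F^*)=0$, $\tilde u$ omits on $F$ some value $v$ with $|v|<\frac14$. Hence $D(F^*)=D(F)$, and we may replace $F$ by $F^*$.

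Finally, $z(F)$ and $w(F)$ contain the unit disc, by the argument for \eqref{onto}. As $F$ is rectifiable, for orthogonal planes the inequality $|Jz|+|Jw|\le1$ would give $H^2(F)\ge2\pi$. This proves the last assertion.
\end{proof}

\begin{lem}\label{limit}
Let $\a\in\K(\D)$ be the limit of pairs $\a^j\notin\K(\D)$, and let $F_j$ be given by Lemma \ref{exist}. Along a subsequence, $F_j\to P\cap\overline B(0,1)$, and case (b) of Proposition \ref{stop} holds for the $F_j$.
\end{lem}

\begin{proof}
Let $F$ be a Hausdorff limit of the $F_j$. It is admissible, and $H^2_\a(F)\le2\pi$ by (R2). Put $E=F\cup(P\bs B(0,1))$. If $R>1$ and $\varphi$ is a deformation in $B(0,R)$, then $R^{-1}\varphi(E\cap\overline B(0,R))$ is admissible. Since $\a\in\K(\D)$,
$$H^2(\varphi(E\cap\overline B(0,R)))\ge2\pi R^2\ge H^2(E\cap\overline B(0,R)).$$
So $E$ is an entire minimal set. Its ends are flat, hence $A=0$, and $E=P$ by Proposition \ref{rigid}.

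Suppose that (a) holds. Outside $B(q_j,\frac13)$, the set $F_j$ splits into a part close to $P^1$ and a part close to $P^2$. So $F_j$ is the union of two compact sets $F_j^1$ and $F_j^2$ that meet only at $q_j$, where $F_j^i$ contains the unit circle of $P^i$. A map from either set to $S^1$ extends to $F_j$ by a constant. Since $(1,0),(0,1)\notin D(F_j)$, the orthogonal projection of $F_j^i$ on $P^i$ contains the unit disc. This gives $H^2(F_j)\ge2\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}\,(3)]
Let $\a\in\partial\K$. Lemma \ref{limit}, with $\D=\D_0$, provides an entire minimal set $E$ that is asymptotic to $P$ and is not a translate of it. So $\a$ is exceptional.

We claim that this $E$ is not a hyperbola. If it were, by Remark \ref{neck} $F_j$ would consist of an annulus $\Sigma_j$ and two disjoint outer parts, attached along its boundary curves. We have $z\ne0$ on the first outer part and $w\ne0$ on the second. For one choice of sign, the maps $z/|z|$ and $(w/|w|)^{\pm1}$ on these parts extend across $\Sigma_j$. Then $(1,1)$ or $(1,-1)$ lies in $D(F_j)$, which is excluded.

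By Proposition \ref{class}, $\partial\K$ therefore does not meet the connected set $\{\a_1>\theta_*\}$. This set contains $(\frac\pi2,\frac\pi2)\in\K$, so it lies in $\K$, and so does its closure.

Finally, let $\a$ be exceptional with $\a_1<\a_2$. Let $E$ be an entire minimal set that is asymptotic to $P$ and is not a cone. Then $\tr(CA)>0$ by Proposition \ref{rigid}, and $F(R)$ is admissible by Lemma \ref{degrees}. For small $t>0$, Lemma \ref{flat} shows that the pair $\a'$ with $C'=(1+t)C$ is not in $\K$. So $\a$ is not an interior point of $\K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The cone is minimal because $\a\in\K$. By Proposition \ref{class}, it remains to prove that $\{zw=a\}$ is minimal when $\a_1=\a_2>\theta_*$. (For orthogonal planes, $\{z\bar w=a\}$ is isometric to it.)

We first show that these diagonal pairs belong to $\K(\D_1)$. If not, since $(\frac\pi2,\frac\pi2)$ does, Lemma \ref{limit} applies to some diagonal pairs $\a^j\to\a$ with $\a_1>\theta_*$. The limit in (b) is a hyperbola, by Proposition \ref{class}. By Remark \ref{neck} and (R2), $F_j\cap B(0,\frac34)$ is a smooth surface for large $j$. We claim that $x=z+w$ takes almost every value $v$ of the unit disc at least twice on $F_j$.

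Over $\{|v|<\frac12\}$, $x$ is a proper map from a smooth surface, and it is two-to-one over $\{\frac14<|v|<\frac12\}$. So its regular values have an even number of preimages. This number is not 0, because $(1,1)\notin D(F_j)$.

Now let $\frac14<|v|<1$. The set $F_j\cap\{|x|\ge\frac15\}$ has two disjoint compact parts, close to $P^1$ and $P^2$. Let $\psi:F_j\to[0,1]$ be continuous, equal to 1 on one part and to 0 on the other. If $x$ omitted $v$ on the first of these, $\psi x$ would omit $v$ on $F_j$, and $D(F_j)$ would contain $(1,0)$ or $(0,1)$. So each part contains a preimage of $v$, and the claim holds.

With $c=\cos\a^j_1$, the squared norm \eqref{norm} is $(1-c)(|z|^2+|w|^2)+c|x|^2$. Taking half its trace on a 2-plane gives
$$1\ge(1-c)(|Jz|+|Jw|)+c|Jx|.$$
Since $z(F_j)$ and $w(F_j)$ contain the unit disc, we get $H^2(F_j)\ge2\pi(1-c)+2\pi c=2\pi$, a contradiction.

Now let $E=\{zw=a\}$ and $\a_1=\a_2>\theta_*$. The matrix of $E$ has trace 0. Lemma \ref{flat}, applied to $E$ as a minimal set for the orthogonal norm, gives $H^2_\a(\widehat E(R))\le8\pi R^2+o(1)$. Let $\varphi$ be a deformation in a ball $B$. Since $D(E)=\Z(1,-1)$, the set $(2R)^{-1}\varphi(\widehat E(R))$ is admissible for $\D_1$ when $R$ is large. Hence
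$$H^2_\a(\varphi(E)\cap B)-H^2_\a(E\cap B)=H^2_\a(\varphi(\widehat E(R)))-H^2_\a(\widehat E(R))\ge o(1).$$
Letting $R\to\infty$, we see that $E$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We may take $q=0$ and $r=1$. If the first assertion is false, there are pairs $\a^j\to\a$ with $\a_1^j\ge\theta_1$, and minimal sets $E_j$ for which the conclusion fails, such that
\be\label{contra}0<d_j:=d_{0,1}(E_j,P_{\a^j})\le(\a_2^j-\a_1^j)/j.\ee
Then $E_j\to P_\a$, and case (b) of Proposition \ref{stop} holds. The limit is a hyperbola, by Proposition \ref{class}. By Remark \ref{neck}, Lemma \ref{gauss} applies to one of the Gauss maps of the annulus $\Sigma_j$.

Along the two boundary curves of $\Sigma_j$, the tangent planes are within $O(d_j)$ of the two planes of $P_{\a^j}$. So the images of these two planes under that Gauss map are at distance $O(d_j)$ from each other. On the other hand, whatever the orientations, the scalar product of these images is $\pm\cos(\a_2^j-\a_1^j)$ or $\pm\cos(\a_2^j+\a_1^j)$. Their distance is therefore at least $\a_2^j-\a_1^j$. This contradicts \eqref{contra} for large $j$.

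For the second assertion, take the hyperbola $E=\{zw=a\}$ of the pair $(\a_1,\a_1)$. It is minimal by Theorem \ref{global}, and $d_{0,1}(E,P_\a)\le\a_2-\a_1+o(1)$ as $a\to0$.
\end{proof}

\section{Regularity for almost all angles}

It remains to prove Theorem \ref{all}\,(2). We shall compare entire minimal sets that have different angles but similar topology. Since (R3) only provides continuous maps, we first extend Lemma \ref{compare}.

\begin{lem}\label{cont}
Let $E$ and $E'$ be entire sets asymptotic to $P$, minimal for $\a$ and $\a'$ respectively. Let $F(R)$ and $F'(R)$ be their flattened versions, and let $A$ be the matrix of $E$. Suppose that for some large $R_1$ and $R_2$ there is a continuous map $F'(R_2)\to F(R_1)$ that fixes $\Gamma$. Then $\tr(C'A)\le\tr(CA)$.
\end{lem}

\begin{proof}
By Lemma \ref{flat} it suffices to show that $H^2_{\a'}(F)\ge2\pi$ for $F=F(R)$ and all large $R$. The hypothesis gives a continuous map $f:E'(S)\to F$ that equals $L_i\zeta/|\zeta|$ near the boundary curves.

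The set $\widetilde F=F\cup(P\bs B(0,1))$ is a smooth surface outside a compact set $Z$ of measure zero, which is disjoint from $\Gamma$. Let $Z_\delta$ be the $\delta$-neighborhood of $Z$. In a grid of cubes of diameter $\delta$, let $W$ be the union of the cubes that meet $Z_{5\delta}$. We have $H^2(F\cap Z_{6\delta})\to0$ as $\delta\to0$. By Ahlfors regularity, $W$ therefore consists of $o(\delta^{-2})$ cubes.

Approximate $f$ uniformly by a Lipschitz map with the same boundary values. Compose this map with the nearest point projection to $\widetilde F$, cut off so that it is the identity on $Z_\delta$ and unchanged outside $Z_{2\delta}$. If the approximation is close enough, we get a Lipschitz map $f_1$ with the same boundary values as $f$. Its image $X$ lies in the union of $Z_{3\delta}$ and the part of $\widetilde F$ within distance $\delta$ of $F$.

Now take a Federer--Fleming projection $\Phi$ of $X$ in $W$ (cf.\ \cite[Proposition 3.1]{DS}). This Lipschitz map is the identity outside $W$ and preserves each cube $Q$. It multiplies $H^2(X\cap Q)$ by at most a fixed constant, and it sends $X\cap Q$ into the 2-skeleton when $Q$ lies in the interior of $W$. The cubes that meet $Z_{3\delta}$ are of this last kind. So
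$$H^2_{\a'}(\Phi(X))\le H^2_{\a'}(F)+O(\delta)+O\big(H^2(F\cap Z_{6\delta})\big)+\delta^2o(\delta^{-2}).$$
By Lemma \ref{compare}, applied to $E'$ and $\Phi\circ f_1$, the left-hand side is at least $2\pi$. We let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}\,(2)]
For each exceptional $\a$ with $\a_1<\a_2$, choose an entire minimal set $E^\a$ that is asymptotic to $P$ and is not a cone. By Proposition \ref{rigid}, its matrix satisfies $\tr(CA^\a)>0$.

Fix a flattened version $F^\a\subset\C^2$ of $E^\a$. It is compact, and locally contractible by (R3), so it is a retract of a neighborhood \cite[Theorem A.7]{Ha}. We may take this neighborhood $V^\a$ to be a finite union of open cubes with rational vertices. There are only countably many such sets.

Fix one of them, $V$, and let $\mathcal S$ be the set of $\a$ with $V^\a=V$. For $\a,\a'\in\mathcal S$, the retraction $V\to F^\a$ restricts to a map $F^{\a'}\to F^\a$ that fixes $\Gamma$. By Lemma \ref{cont},
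$$A^\a_{11}\cos\a_1'+A^\a_{22}\cos\a_2'\le A^\a_{11}\cos\a_1+A^\a_{22}\cos\a_2.$$
The right-hand side is positive, so $(A^\a_{11},A^\a_{22})\ne0$. Thus, in the coordinates $(\cos\a_1,\cos\a_2)$, the set $\mathcal S$ has a supporting line at each of its points. It is therefore contained in the boundary of its closed convex hull, which is a convex curve, possibly reduced to a segment or a point.
\end{proof}

\end{document}
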